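\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\Ss}{\mathbb S}
\newcommand{\Hr}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\gr}{\mathrm g_{\mathrm{round}}}
\newcommand{\Har}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The first eigenvalue of a homogeneous CROSS, revisited]
{An elementary computation of the first eigenvalue of a homogeneous CROSS}
\author{Claude}
\date{Autonomous unpublished manuscript}

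\begin{document}

\begin{abstract}
Bettiol, Lauret, and Piccione used representation theory to find the first
Laplace eigenvalue of all $\Sp(n+1)$-invariant metrics on $\Ss^{4n+3}$,
$\R P^{4n+3}$, and $\C P^{2n+1}$, which settled the problem for homogeneous
metrics on compact rank one symmetric spaces. We give a short proof of their
formulae, including multiplicities, that needs only the basic properties of
spherical harmonics.
\end{abstract}

\maketitle

\section{Introduction}

A compact rank one symmetric space (CROSS) may carry homogeneous metrics other
than its symmetric one, and the first eigenvalue $\lambda_1$ of the Laplacian is
known explicitly for all of them. The last cases were settled by Bettiol,
Lauret, and Piccione~\cite{BLP} with Lie-theoretic methods. In this paper, we
show that these cases follow from a computation with linear and quadratic
polynomials, together with two simple estimates in higher degrees.

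By Ziller's classification~\cite{Ziller}, a homogeneous metric on a CROSS is
homothetic either to a symmetric metric or to a member of one of the following
families:
\begin{enumerate}[(i)]
\item $\mathbf g(t)$ on $\Ss^{2n+1}$ and $\R P^{2n+1}$, invariant under $\SU(n+1)$;
\item $\mathbf h(t_1,t_2,t_3)$ on $\Ss^{4n+3}$ and $\R P^{4n+3}$, invariant under $\Sp(n+1)$;
\item $\mathbf k(t)$ on $\Ss^{15}$ and $\R P^{15}$, invariant under $\Spin(9)$;
\item $\check{\mathbf h}(t)$ on $\C P^{2n+1}$, invariant under $\Sp(n+1)$.
\end{enumerate}
To describe (ii) and (iv), view $\Ss^{4n+3}$ as the unit sphere in $\Hr^{n+1}$,
let $u_1,u_2,u_3$ be the quaternions $\mathrm i,\mathrm j,\mathrm k$, and set
$X_i(x)=xu_i$. These are orthonormal Killing fields of the unit round metric
$\gr$, and they span the vertical distribution of the Hopf bundle
$\Ss^3\to\Ss^{4n+3}\to\Hr P^n$. If $\xi_i$ is the $1$-form $\gr$-dual to $X_i$,
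then
\begin{equation}\label{eq:metric}
\mathbf h(t_1,t_2,t_3)=\gr+\sum_{i=1}^3(t_i^2-1)\,\xi_i\otimes\xi_i,
\qquad 0<t_1\leq t_2\leq t_3.
\end{equation}
This metric descends to $\R P^{4n+3}$. The circle action generated by $X_1$ is
isometric for $\mathbf h(t,t,t)$, and $\check{\mathbf h}(t)$ is the quotient
metric on $\C P^{2n+1}$.

The first eigenvalues of the spheres with metrics $\mathbf g(t)$,
$\mathbf h(t,t,t)$, and $\mathbf k(t)$ were found by Tanno~\cite{Tanno1,Tanno2}
and by Bettiol and Piccione~\cite{BP}. In these cases, all vertical directions
are scaled by the same factor, so the Laplacian is a linear combination of two
commuting operators, see~\cite{BBB}. This is not so for general
$\mathbf h(t_1,t_2,t_3)$. That family was treated by Lauret~\cite{Lauret} for
$n=0$, and for $n\geq1$ in the main result of~\cite{BLP}, which we reprove.

\begin{mainthm}[{\cite[Thm.~A]{BLP}}]\label{thm:A}
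If $n\geq1$ and $0<t_1\leq t_2\leq t_3$, then
\begin{align*}
\lambda_1\big(\Ss^{4n+3},\mathbf h(t_1,t_2,t_3)\big)&=
\min\left\{4n+\frac1{t_1^2}+\frac1{t_2^2}+\frac1{t_3^2},\;
8n+\frac4{t_2^2}+\frac4{t_3^2},\;8(n+1)\right\},\\
\lambda_1\big(\R P^{4n+3},\mathbf h(t_1,t_2,t_3)\big)&=
\min\left\{8n+\frac4{t_2^2}+\frac4{t_3^2},\;8(n+1)\right\}.
\end{align*}
\end{mainthm}

The same argument handles the family (iv).

\begin{mainthm}[{\cite[Thm.~B]{BLP}}]\label{thm:B}
If $n\geq1$ and $t>0$, then
\begin{equation*}
\lambda_1\big(\C P^{2n+1},\check{\mathbf h}(t)\big)=
\min\left\{8n+\frac8{t^2},\;8(n+1)\right\}.
\end{equation*}
\end{mainthm}

Theorems~\ref{thm:sphere} and~\ref{thm:cp} below also identify the first
eigenspaces, and so recover the multiplicities in \cite[Thms.~3.5, 3.7]{BLP}.

The proof in \cite{BLP} starts from the Peter--Weyl Theorem. It uses the list of
spherical representations of $(\Sp(n+1),\Sp(n))$, a branching law to
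$\Sp(n)\times\Sp(1)$, and the formulae of Freudenthal and Weyl to express the
whole spectrum in terms of that of $\big(\Ss^3,\mathbf h(t_1,t_2,t_3)\big)$. The
latter is then controlled by the matrix computations and Gershgorin-type
estimates of \cite{Lauret}. None of these ingredients is used here. Instead, we
write the Laplacian as the horizontal Laplacian plus $\sum t_i^{-2}L_i$, where
$L_i=-X_i^2$. Although the $L_i$ do not commute, lower bounds for them can be
added, and this is enough. On spherical harmonics of degree $k$:
\begin{enumerate}[$\bullet$]
\item if $k$ is odd, then each $L_i$ is at least $1$, so no odd degree does
better than $k=1$;
\item if $k\geq4$, then the horizontal Laplacian alone is at least
$4nk\geq8(n+1)$;
\item if $k=2$, then the $L_i$ do commute, and can be diagonalized by
inspection.
\end{enumerate}

Several of our tools have earlier sources. The behavior of spherical harmonics
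along Hopf fibers (Lemma~\ref{lem:fibers}) goes back to Tanno
\cite[Lem.~4.1]{Tanno1}, \cite[Prop.~3.1]{Tanno2}, and belongs to the general
theory of B\'erard-Bergery and Bourguignon~\cite{BBB}. The resulting bound on
the horizontal Laplacian can also be read from \cite{BLP,BLP2}, and Nagy and
Semmelmann~\cite{NS} proved a related bound on every compact $3$-Sasakian
manifold. The comparison of higher degrees with $8(n+1)$ parallels
\cite[Lem.~3.4]{BLP}. The Klein four-group that we use in degree $2$ is the
classical symmetry group of the quantum asymmetric top, see
\cite[\S103]{LL}. Our contribution is the observation that these tools, with
the parity bound $L_i\geq1$, suffice when the $t_i$ are distinct. We do not
revisit the description of higher eigenvalues in \cite{BLP}, nor the
applications given there to isospectrality and to the Yamabe problem.

Section~\ref{sec:harmonics} reduces the problem to spherical harmonics of a
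fixed degree, and Section~\ref{sec:first} proves Theorems~\ref{thm:A}
and~\ref{thm:B}. Appendix~\ref{appendix}, which is not needed for these proofs,
derives Lauret's formulae for $n=0$ in the same way.

\section{The Laplacian on spherical harmonics}\label{sec:harmonics}

Throughout, functions are complex-valued and Laplacians are nonnegative. We
allow $n\geq0$ unless stated otherwise. The only facts we take from the
literature on spherical harmonics are the following, valid on the unit sphere
$\Ss^m\subset\R^{m+1}$, $m\geq1$, see e.g.\ \cite[Ch.~IV, \S2]{SW} and
\cite[Ch.~III]{BGM}.
\begin{enumerate}[(S1)]
\item The spherical harmonics of degree $k$, i.e., the restrictions of harmonic
homogeneous polynomials of degree $k$, form the eigenspace of the Laplacian with
eigenvalue $k(k+m-1)$. The Hilbert sum of these spaces, for $k\geq0$, is
$L^2(\Ss^m)$.
\item The restriction of any homogeneous polynomial of degree $k$ is a sum of
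spherical harmonics of degrees $k,k-2,k-4,\dots$.
\end{enumerate}

\subsection{Homogeneous metrics}
Let $\Har_k$ be the space of spherical harmonics of degree $k$ on $\Ss^{4n+3}$,
with the $L^2$ inner product of $\gr$. Denote by $\Delta_0$ and $\Delta$ the
Laplacians of $\gr$ and $\mathbf h=\mathbf h(t_1,t_2,t_3)$, and set
\begin{equation*}
a_i=t_i^{-2},\qquad L_i=-X_i^2,\qquad L=L_1+L_2+L_3.
\end{equation*}
Note that $a_1\geq a_2\geq a_3>0$.

\begin{lemma}\label{lem:laplacian}
The operators $L_i$ restrict to self-adjoint endomorphisms of each $\Har_k$, and
\begin{equation}\label{eq:laplacian}
\Delta=(\Delta_0-L)+a_1L_1+a_2L_2+a_3L_3.
\end{equation}
\end{lemma}

\begin{proof}
As $X_i$ is a Killing field of $\gr$, it is skew-adjoint and commutes with
$\Delta_0$. This gives the first claim, and also
$\langle L_if,f\rangle=\|X_if\|^2$. By \eqref{eq:metric}, the volume form of
$\mathbf h$ is a constant multiple of that of $\gr$, and
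\begin{equation*}
|\dd f|_{\mathbf h}^2=|\dd f|_{\gr}^2+\sum_{i=1}^3(a_i-1)\,|X_if|^2 .
\end{equation*}
Integrating, we see that both sides of \eqref{eq:laplacian} have the same
quadratic form.
\end{proof}

Hence, by (S1), the spectrum of $\Delta$ is the union, with multiplicities, of
the spectra of the restrictions $\Delta|_{\Har_k}$. The space $\Har_0$ of
constants accounts for the eigenvalue $0$. Functions on $\R P^{4n+3}$ are the
even functions on $\Ss^{4n+3}$, so its spectrum is the part that comes from
even~$k$.

\subsection{Restriction to Hopf fibers}
The eigenvalues of $L$ and $L_i$ can be seen on a single great sphere of
dimension $3$ or $1$, respectively.

\begin{lemma}\label{lem:fibers}
On $\Har_k$, every eigenvalue of $L$ has the form $l(l+2)$, and every eigenvalue
of $L_i$ has the form $l^2$, where $0\leq l\leq k$ and $l\equiv k\pmod 2$.
\end{lemma}

\begin{proof}
Let $f\in\Har_k$ satisfy $Lf=\nu f$ and $f(x)\neq0$. The function $F(q)=f(xq)$
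on $\Ss^3\subset\Hr$ is nonzero, and is the restriction of a homogeneous
polynomial of degree $k$. The curves $\theta\mapsto qe^{\theta u_i}$, $i=1,2,3$,
are unit speed geodesics of $\Ss^3$ that meet orthogonally at $q$. Thus
\begin{equation*}
(\Delta_{\Ss^3}F)(q)
=-\sum_{i=1}^3\frac{\dd^2}{\dd\theta^2}\Big|_{\theta=0}f\big(xqe^{\theta u_i}\big)
=(Lf)(xq)=\nu F(q).
\end{equation*}
By (S1) and (S2) with $m=3$, we have $\nu=l(l+2)$ for some $l$ as in the
statement. For $L_i$, apply the same argument with $m=1$ to the function
$\theta\mapsto f(xe^{\theta u_i})$ on the unit circle of $\R\oplus\R u_i$.
\end{proof}

\section{\texorpdfstring{First eigenvalues of $\Ss^{4n+3}$, $\R P^{4n+3}$, and
$\C P^{2n+1}$}{First eigenvalues}}\label{sec:first}

We first diagonalize $\Delta$ in degrees $1$ and $2$, and then show that higher
degrees do not contribute to the first eigenvalue.

\subsection{Degrees one and two}
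In these degrees, the $L_i$ are simultaneously diagonalizable.

\begin{lemma}\label{lem:low}
There is a decomposition $\Har_2=E_0\oplus E_1\oplus E_2\oplus E_3$ such that
$L_1$, $L_2$, $L_3$, and $\Delta$ act on $\Har_1$ and on each $E_j$ by the
following scalars:
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{cccl}
\text{space}&\text{dimension}&(L_1,L_2,L_3)&\quad\Delta\\ \hline
\Har_1&4(n+1)&(1,1,1)&\mu_*:=4n+a_1+a_2+a_3\\
E_0&n(2n+3)&(0,0,0)&\mu_0:=8(n+1)\\
E_1&(n+1)(2n+3)&(0,4,4)&\mu_1:=8n+4(a_2+a_3)\\
E_2&(n+1)(2n+3)&(4,0,4)&\mu_2:=8n+4(a_1+a_3)\\
E_3&(n+1)(2n+3)&(4,4,0)&\mu_3:=8n+4(a_1+a_2)
\end{array}
\end{equation*}
\end{lemma}

\begin{proof}
The space $\Har_1$ consists of the linear functions on $\R^{4n+4}$, and
$L_i=\Id$ on it by Lemma~\ref{lem:fibers}.

On $\Har_2$, set $(R_if)(x)=f(xu_i)$. Since these functions are even, the
quaternion relations show that $R_1,R_2,R_3$ are commuting involutions with
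$R_1R_2=R_3$. Thus $\Har_2$ is the direct sum of their joint eigenspaces
$E_0,E_1,E_2,E_3$, which have respective signs $(+,+,+)$, $(+,-,-)$, $(-,+,-)$,
and $(-,-,+)$.

Fix $i$. Right multiplication by $u_i$ is an orthogonal complex structure on
$\Hr^{n+1}$. Choose unitary coordinates $z_1,\dots,z_N$ for it, where $N=2n+2$,
so that the flow of $X_i$ is $z\mapsto e^{\sqrt{-1}\,\theta}z$. Then $\Har_2$ is
the direct sum of two subspaces:
\begin{enumerate}[$\bullet$]
\item the forms $\sum c_{\alpha\beta}z_\alpha\bar z_\beta$ with
$\sum c_{\alpha\alpha}=0$, a space of dimension $N^2-1$ on which $R_i=\Id$ and
$L_i=0$;
\item the span of all $z_\alpha z_\beta$ and $\bar z_\alpha\bar z_\beta$, a space
of dimension $N(N+1)$ on which $R_i=-\Id$ and $L_i=4\Id$.
\end{enumerate}
Therefore $L_i=2(\Id-R_i)$, which gives the third column. Moreover, any two of
$E_1,E_2,E_3$ have total dimension $N(N+1)$, so each has dimension
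$\frac12N(N+1)=(n+1)(2n+3)$. It follows that
$\dim E_0=N^2-1-\frac12N(N+1)=n(2n+3)$.

The last column follows from \eqref{eq:laplacian}, since $\Delta_0$ equals
$4n+3$ on $\Har_1$ and $8(n+1)$ on~$\Har_2$.
\end{proof}

\subsection{Higher degrees}
Inequalities between self-adjoint operators are meant in the sense of quadratic
forms, so they can be added whether or not the operators commute.

\begin{lemma}\label{lem:high}
Let $n\geq1$. Every eigenvalue of $\Delta|_{\Har_k}$ is strictly larger than
$\mu_*$ if $k\geq3$ is odd, and strictly larger than $\mu_0$ if $k\geq4$.
\end{lemma}

\begin{proof}
By (S1) and Lemma~\ref{lem:fibers}, we have on $\Har_k$ that
\begin{equation}\label{eq:horizontal}
\Delta_0-L\geq k(k+4n+2)-k(k+2)=4nk.
\end{equation}
If $k\geq3$ is odd, then $L_i\geq1$ for each $i$, again by
Lemma~\ref{lem:fibers}, so \eqref{eq:laplacian} gives
\begin{equation*}
\Delta\geq4nk+a_1+a_2+a_3>\mu_*.
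\end{equation*}
If $k\geq4$ and $f\in\Har_k$ has unit norm, then
\begin{equation*}
\langle\Delta f,f\rangle
=\langle(\Delta_0-L)f,f\rangle+\sum_{i=1}^3a_i\|X_if\|^2
\geq4nk\geq16n\geq\mu_0.
\end{equation*}
The first of these inequalities is strict. This is clear if some $X_if\neq0$,
and otherwise $Lf=0$, so that $\langle\Delta f,f\rangle=k(k+4n+2)>4nk$.
\end{proof}

\subsection{First eigenvalues}
The next two statements contain Theorems~\ref{thm:A} and~\ref{thm:B}. We write
$[P]=1$ if the condition $P$ holds, and $[P]=0$ if it does not.

\begin{theorem}\label{thm:sphere}
Let $n\geq1$ and $0<t_1\leq t_2\leq t_3$. The first eigenvalue of
$(\Ss^{4n+3},\mathbf h)$ is $\lambda_1=\min\{\mu_*,\mu_1,\mu_0\}$, and it has
multiplicity
\begin{equation*}
4(n+1)\,[\lambda_1=\mu_*]+(n+1)(2n+3)\,[\lambda_1=\mu_1]
+n(2n+3)\,[\lambda_1=\mu_0].
\end{equation*}
The first eigenvalue of $(\R P^{4n+3},\mathbf h)$ is
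$\lambda_1=\min\{\mu_1,\mu_0\}$, and it has multiplicity
\begin{equation*}
r(n+1)(2n+3)\,[\lambda_1=\mu_1]+n(2n+3)\,[\lambda_1=\mu_0],
\end{equation*}
where $r$ is the number of indices $i$ with $t_i=t_1$.
\end{theorem}

\begin{proof}
Since $n\geq1$, the five spaces in Lemma~\ref{lem:low} are nonzero, so $\mu_*$
and $\mu_0,\dots,\mu_3$ are positive eigenvalues of $\Delta$. By
Lemma~\ref{lem:high}, the first eigenspace of $\Ss^{4n+3}$ is the sum of those
among $\Har_1,E_0,\dots,E_3$ on which $\Delta$ is smallest. On $\R P^{4n+3}$,
only even degrees occur and those with $k\geq4$ give eigenvalues larger than
$\mu_0$, so the same holds with $\Har_1$ left out.

Now $\mu_i-\mu_1=4(a_1-a_i)\geq0$ for $i=1,2,3$, with equality exactly when
$t_i=t_1$. This gives both formulae for $\lambda_1$, and the multiplicity on
$\R P^{4n+3}$. On the sphere, $E_2$ and $E_3$ never contribute, because
$\mu_3\geq\mu_2$ and $\mu_2-\mu_*=4n+3a_1-a_2+3a_3>0$.
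\end{proof}

\begin{theorem}\label{thm:cp}
Let $n\geq1$ and $t>0$. The first eigenvalue of
$\big(\C P^{2n+1},\check{\mathbf h}(t)\big)$ is $\min\{8n+8t^{-2},\,8(n+1)\}$,
and it has multiplicity
\begin{equation*}
(n+1)(2n+3)\,[t\geq1]+n(2n+3)\,[t\leq1].
\end{equation*}
\end{theorem}

\begin{proof}
Take $t_1=t_2=t_3=t$. The quotient map $\Ss^{4n+3}\to\C P^{2n+1}$ is a
Riemannian submersion whose fibers all have length $2\pi t$, so pulling back
functions multiplies $\int|f|^2$ and $\int|\dd f|^2$ by the same constant. As
$\Delta$ commutes with the isometric circle action, the Laplacian of
$\check{\mathbf h}(t)$ is therefore the restriction of $\Delta$ to the invariant
functions, that is, to the Hilbert sum of the spaces $\Har_k\cap\ker L_1$.

These spaces vanish for odd $k$ by Lemma~\ref{lem:fibers}, and give only
eigenvalues larger than $\mu_0$ for $k\geq4$ by Lemma~\ref{lem:high}. By
Lemma~\ref{lem:low}, we have $\Har_2\cap\ker L_1=E_1\oplus E_0$, where the
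eigenvalues are $\mu_1=8n+8t^{-2}$ and $\mu_0=8(n+1)$. Finally,
$\mu_1\leq\mu_0$ if and only if $t\geq1$, with equality only at $t=1$.
\end{proof}

\begin{remark}
The metrics in \cite[Thms.~3.5, 3.7]{BLP} have one more parameter, but they are
constant multiples of $\mathbf h(t_1,t_2,t_3)$ and $\check{\mathbf h}(t)$.
Multiplying a metric by $c>0$ divides its eigenvalues by $c$ and preserves its
eigenspaces, so those statements follow from Theorems~\ref{thm:sphere}
and~\ref{thm:cp}.
\end{remark}

\appendix
\section{First eigenvalue in dimension three}\label{appendix}

If $n=0$, there are no horizontal directions, and Lemma~\ref{lem:high} must be
replaced. The following argument does so, and completes the family (ii).

\begin{proposition}[Lauret \cite{Lauret}]
If $0<t_1\leq t_2\leq t_3$ and $a_i=t_i^{-2}$, then
\begin{equation*}
\lambda_1(\Ss^3,\mathbf h)=\min\{a_1+a_2+a_3,\;4(a_2+a_3)\},\qquad
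\lambda_1(\R P^3,\mathbf h)=4(a_2+a_3).
\end{equation*}
\end{proposition}

\begin{proof}
Here $L=\Delta_0$, as seen in the proof of Lemma~\ref{lem:fibers}. By that
lemma, $L_1\geq0$ and $L_3\leq k^2$ on $\Har_k$. Thus, on $\Har_k$,
\begin{align*}
\Delta&=(a_1-a_2)L_1+a_2L-(a_2-a_3)L_3\\
&\geq a_2\,k(k+2)-(a_2-a_3)k^2=2k\,a_2+k^2a_3.
\end{align*}
For $k\geq3$, this is larger than $\mu_1=4(a_2+a_3)$. Degrees $1$ and $2$ are
covered by Lemma~\ref{lem:low}, where now $E_0=\{0\}$, and only even degrees
occur on $\R P^3$.
\end{proof}

\end{document}
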